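\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Heis}{\mathcal Heis}
\newcommand{\rH}{\mathrm{Heis}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dec}{dec}
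\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Heisenberg categories over any field]{On the Grothendieck ring of
Heisenberg category over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Grothendieck ring of the Heisenberg category of any central
charge over any field, in both the degenerate and the quantum case. It is an
integral form of the Heisenberg algebra on the modes not divisible by the quantum
characteristic. For the degenerate category in characteristic zero this is
Khovanov's conjecture, proved by Brundan, Savage and Webster. The main step is to
show that affine and finite Hecke algebras of type A have the same $K_0$, also in
positive characteristic and at roots of unity. We also show that torsion appears
over $\Z$, and remove two relations from Brundan's presentation.
\end{abstract}

\maketitle

\section{Introduction}

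Khovanov \cite{K} encoded induction and restriction between symmetric groups in
a monoidal category with two generating objects $\up$ and $\down$. He
conjectured that the Grothendieck ring of its additive Karoubi envelope is a
Heisenberg algebra of central charge $-1$. Licata and Savage \cite{LS} deformed
the category, and versions for other central charges were found in
\cite{BCNR,MS}. Brundan \cite{B} then gave a short definition, valid for all
central charges and ground rings, and proved a basis theorem for it. This paper
determines what that category categorifies when the ground ring is any field.

We first recall the rings involved. Let $\mathfrak h$ be the Lie algebra over
$\Q$ with basis $\{c,p_r^\pm\mid r\geq1\}$, in which the only nonzero brackets
of basis elements are given by $[p_r^+,p_r^-]=rc$. Let $\Sym$ be the ring of
symmetric functions over $\Z$. Sending the power sum $p_r$ to $p_r^\pm$ defines
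two embeddings $f\mapsto f^\pm$ of $\Sym$ into $U(\mathfrak h)/(c-k)$. For
$k\in\Z$, the products $f^-g^+$ span a subring $\rH_k$. For
$e\in\{2,3,\dots,\infty\}$, put
\[
\Sym^{(e)}:=\Sym\cap\,\Q[p_r: e\nmid r],\qquad
\rH_k^{(e)}:=\operatorname{span}_\Z\{f^-g^+\mid f,g\in\Sym^{(e)}\}.
\]
Thus $\rH_k^{(\infty)}=\rH_k$. For finite $e$, the $p_r^\pm$ with $e\nmid r$
generate a copy of the principal Heisenberg subalgebra of
$\widehat{\mathfrak{sl}}_e$.

In the next definition, juxtaposition is the tensor product and an object
stands for its identity morphism.

\begin{definition}[{\cite[Definition 1.1]{B}}]\label{def}
Let $\kk$ be a commutative ring and $k\in\Z$. The strict $\kk$-linear monoidal
category $\Heis_k$ has generating objects $\up,\down$ and generating morphisms
$x:\up\to\up$, $s:\up\up\to\up\up$, $c:\unit\to\down\up$, $d:\up\down\to\unit$.
The crossing $s$ is an involution satisfying the braid relation and
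$(x\up)\circ s-s\circ(\up x)=1$. There are two adjunction relations
\begin{equation}\label{adj}
(d\up)\circ(\up c)=1_\up,\qquad(\down d)\circ(c\down)=1_\down.
\end{equation}
Finally, with $t:=(\down\up d)\circ(\down s\down)\circ(c\up\down)$, the
following matrix is inverted:
\begin{align*}
M&=\big[\,t,\ d\circ(x^r\down)\ (0\leq r<k)\,\big]^T:
\up\down\to\down\up\oplus\unit^{\oplus k}&&\text{if $k\geq0$,}\\
M&=\big[\,t,\ (\down x^r)\circ c\ (0\leq r<-k)\,\big]:
\up\down\oplus\unit^{\oplus(-k)}\to\down\up&&\text{if $k<0$.}
\end{align*}
\end{definition}

Setting the lowest bubble equal to $\delta\in\kk$ gives a quotient
$\Heis_k(\delta)$. The categories of Khovanov and of Mackaay and Savage are
additive envelopes of such quotients \cite[Theorem 1.4]{B}. The quantum
Heisenberg category $\Heis_k(z,\mathsf t)$ of \cite{BSW2}, for
$z,\mathsf t\in\kk^\times$, is built along the same lines from an invertible dot
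$x$ and a crossing $\tau$ with $\tau^2=z\tau+1$ and
$\tau\circ(\up x)\circ\tau=x\up$. We always assume that $z=v-v^{-1}$ for some
$v\in\kk^\times$. Put $q:=v^2$ in the quantum case and $q:=1$ in the degenerate
case. The object $\up^n$ carries an action of the (degenerate or quantum) affine
Hecke algebra $AH_n$, hence of its finite Hecke subalgebra $H_n$. In the
degenerate case $H_n=\kk S_n$.

The conjecture recorded in \cite{B} is that $K_0(\Kar(\Heis_k))$ is a Heisenberg
algebra of central charge $k$. Brundan, Savage and Webster proved that it is
$\rH_k$ when $\kk$ is a field of characteristic zero
\cite[Theorem 1.1]{BSW1}. Their proof computes $K_0(AH_n)$ by Quillen's theorem
on filtered rings, which does not apply in the remaining cases. In positive
characteristic they point out that there are too few objects to obtain all of
$\rH_k$ \cite{BSW3}. In the quantum case they expect the answer $\rH_k$ when $q$
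is not a root of unity, and name the comparison of $K_0(AH_n)$ with $K_0(H_n)$
as the obstruction \cite[\S1]{BSW2}. Our main theorem settles these cases, and
also the case of roots of unity.

Let $\kk$ be a field. Its \emph{quantum characteristic} $e$ is the least
positive integer with $1+q+\dots+q^{e-1}=0$, or $\infty$ if there is none. An
idempotent $\varepsilon\in H_n$ defines an object
$X_\varepsilon^+:=(\up^n,\varepsilon)$ of the Karoubi envelope, with dual
$X_\varepsilon^-$. Writing $S(\lambda)$ for the Specht module and $s_\lambda$
for the Schur function, set
\[
\ch(\varepsilon):=\sum_{\lambda\vdash n}\dim\big(\varepsilon S(\lambda)\big)\,s_\lambda .
\]

\begin{theorem}\label{main}
Let $\kk$ be any field, let $k\in\Z$, and let $\cH$ be one of $\Heis_k$,
$\Heis_k(\delta)$ or $\Heis_k(z,\mathsf t)$. There is a ring isomorphism
\[
K_0(\Kar(\cH))\xrightarrow{\ \sim\ }\rH_k^{(e)},\qquad
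[X_\varepsilon^\pm]\mapsto\ch(\varepsilon)^\pm .
\]
Moreover, every nonzero object of $\Kar(\cH)$ has nonzero class.
\end{theorem}

The proof rests on a result about Hecke algebras. By a \emph{Laurent algebra} we
mean one of the form $\kk[y_1,\dots,y_a,y_{a+1}^{\pm1},\dots,y_b^{\pm1}]$. Call
a $\kk$-algebra $R$ \emph{steady} if $K_0(R)\to K_0(O\otimes R)$ is bijective for
every Laurent algebra $O$. Regular Noetherian algebras are steady by
Grothendieck's theorem, and so are filtered unions of steady algebras.

\begin{theorem}\label{hecke}
Let $\kk$ be any field and $R$ a steady $\kk$-algebra. Then induction gives an
isomorphism
\[
K_0(H_n)\otimes_\Z K_0(R)\xrightarrow{\ \sim\ }K_0(AH_n\otimes R),
\]
and $AH_n\otimes R$ is steady. In particular, $K_0(AH_n)\cong K_0(H_n)$.
\end{theorem}

In the quantum case, for $\kk$ of characteristic zero and $H_n$ semisimple, Chen
and Xi \cite{CX} had decomposed the $K$-groups of $AH_n$ as a sum over two-sided
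cells, using the affine cellular structure of \cite{KX}. We make no
semisimplicity assumption. Our method is to filter the affine Schur category in
two ways. The highest weight filtration computes its $K_0$. A second filtration,
modelled on Steinberg's tensor product theorem, shows that $K_0(AH_n)$ embeds
into that group.

Since Definition~\ref{def} allows any ground ring, one would like to drop the
hypothesis that $\kk$ is a field. This can be done for regular rings containing
a field, but not in general.

\begin{theorem}\label{rings}
\textup{(i)} In the setting of Theorem~\ref{main}, let $R$ be a commutative
regular Noetherian $\kk$-algebra. Then
$K_0(\Kar(R\otimes\cH))\cong K_0(R)\otimes_\Z\rH_k^{(e)}$ as rings.

\textup{(ii)} For $\kk=\Z$ and any $k$, the group $K_0(\Kar(\Heis_k))$ has an
infinite direct summand of exponent $2$. In particular, it does not embed into
$\rH_k$.
\end{theorem}

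We end with a small sharpening of the presentation itself. In
\cite[Theorem 1.2]{B}, the inversion of $M$ is traded for two more generators
$c':\unit\to\up\down$ and $d':\down\up\to\unit$, from which a leftward crossing
$t'$ is built, and for explicit relations. When $k\neq0$ these are formulae for
$t'\circ t$ and $t\circ t'$, the values of the bubbles with fewer than $|k|$
dots, and the vanishing of a curl.

\begin{theorem}\label{pres}
Let $k\neq0$ and let $\kk$ be any commutative ring. The second relation in
\eqref{adj} may be omitted from Definition~\ref{def}. Both it and the curl
relation may be omitted from the presentation in \cite[Theorem 1.2]{B}.
\end{theorem}

The reduction of Theorem~\ref{main} to affine Hecke algebras follows the strategy
of \cite[\S5]{K} and \cite{BSW1}. The affine Schur category and its bases come
from \cite{Gr,MiS} in the quantum case and from \cite{SW,BI} in the degenerate
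case. In the quantum case its highest weight layers are known from affine
cellularity \cite{Cu,Be}. The divisibility condition describing them appears,
over $\mathbb C$, in \cite{BI}. We prove what we need of this theory directly.
The main new ingredient is Lemma~\ref{frob}.

\section{Analysis of the layers}

Let $\cA$ be a linear category, and let $X_1,X_2,\dots$ be a list of objects
such that every object is a retract of a finite direct sum of them. The
\emph{layer} $Q_j$ of $X_j$ is the quotient of $\End(X_j)$ by the span of the
morphisms that factor through some $X_i$ with $i<j$. We say that it is
\emph{split} if $\End(X_j)\to Q_j$ has a section that is an algebra
homomorphism. The following is a variant of \cite[Theorem 2.2]{BSW1}, with
essentially the same proof.

\begin{lemma}\label{split}
If all layers are split, the sections induce an isomorphism
$\bigoplus_jK_0(Q_j)\to K_0(\Kar(\cA))$.
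\end{lemma}

\begin{proof}
Let $\cA_j\subseteq\Kar(\cA)$ consist of the retracts of finite sums of
$X_1,\dots,X_j$. Call a morphism negligible if it factors through an object of
$\cA_{j-1}$. Modulo negligible morphisms, $\cA_j$ is a full subcategory of the
finitely generated projective $Q_j$-modules. We get a complex
\[
0\to K_0(\cA_{j-1})\to K_0(\cA_j)\to K_0(Q_j)\to0
\]
whose last map is split by the section. It suffices to prove that it is exact.

An element killed by the last map can be written $[X]-[Y]$ with some $f:X\to Y$
invertible modulo negligibles. Then $1_Y=fg+\beta\alpha$ for some
$\beta:U\to Y$ with $U\in\cA_{j-1}$. So $(f\ \beta):X\oplus U\to Y$ is a split
epimorphism. Its kernel $V$ has negligible identity, hence lies in $\cA_{j-1}$,
and $[X]-[Y]=[V]-[U]$.

Next suppose that $U,V\in\cA_{j-1}$ have the same class in $K_0(\cA_j)$. After
adding one object of $\cA_{j-1}$ to both, there is an isomorphism
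$\gamma:U\oplus Z\to V\oplus Z$ with $Z=X_j^{\oplus r}$. Its $(Z,Z)$-entry gives
an element of $GL_r(Q_j)$, whose inverse lifts along the section to an
automorphism of $Z$. So we may assume that this entry is $1-\beta\alpha$, with
$\alpha:Z\to W$, $\beta:W\to Z$ and $W\in\cA_{j-1}$. One row operation and one
column operation change the block
$\left[\begin{smallmatrix}1-\beta\alpha&0\\0&1\end{smallmatrix}\right]$ of
$\gamma\oplus1_W$ into
$\left[\begin{smallmatrix}1&\beta\\ \alpha&1\end{smallmatrix}\right]$. Clearing
the row and column of the entry $1_Z$ leaves an isomorphism
$U\oplus W\cong V\oplus W$.
\end{proof}

We now set up the affine Schur category over a field $\kk$. Let
$\sigma(u)=qu+\hbar$. In the \emph{additive case} we take $q=1$,
$\hbar\in\{0,1\}$ and $P=\kk[x_1,\dots,x_n]$. In the \emph{multiplicative case}
we take $q\in\kk^\times$, $\hbar=0$ and $P=\kk[x_1^{\pm1},\dots,x_n^{\pm1}]$.
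For disjoint sets $I,J$ of indices, put
\[
\zeta(I,J):=\prod_{a\in I,\,b\in J}\frac{\sigma(x_a)-x_b}{x_a-x_b},\quad
F_I(u):=\prod_{a\in I}(u-x_a),\quad F_I^\sigma(u):=\prod_{a\in I}(u-\sigma(x_a)).
\]
The operators $T_i:=q+\zeta(i+1,i)(s_i-1)$ on $P$ satisfy the braid relations and
\begin{equation}\label{hrel}
(T_i-q)(T_i+1)=0,\qquad T_ix_i=x_{i+1}T_i+\sigma(x_i)-x_i .
\end{equation}
They generate $H_n$, and together with $P$ they generate an algebra
$A=A_n=P\otimes H_n=H_n\otimes P$. If $\sigma\neq\mathrm{id}$, this is $AH_n$ in
its faithful polynomial representation; strings are numbered from the left, and
$T_i$ is $s$ or $v\tau$. If $\sigma=\mathrm{id}$, it is $P\rtimes S_n$. We need
this \emph{classical} case as a tool, and mark it by the superscript $\cl$.

For a composition $\mu$ of $n$ (zero parts allowed), let $P^\mu$ be the ring of
$S_\mu$-invariants. It is the joint $q$-eigenspace of the $T_i$ with
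$s_i\in S_\mu$. The category $\cS_n$ has the compositions of $n$ as objects, and
$\Hom(\mu,\lambda)$ consists of the maps $P^\mu\to P^\lambda$ that are
restrictions of elements of $A$. Thus $\End(1^n)=A$, and concatenation gives
functors $\otimes:\cS_m\times\cS_n\to\cS_{m+n}$. Reordering the parts of $\mu$
gives an isomorphic object, by means of the invertible element $T_w$ of the
corresponding block permutation.

A \emph{flag} of type $\mu$ is a function $E:\{1,\dots,n\}\to\Z_{>0}$ whose
fibres $E_i$ have sizes $\mu_i$. For $f\in P^\mu$, let $f(E)$ be the result of
substituting the $x_a$ with $a\in E_i$ for the $i$th block of variables. Each
$\varphi\in\Hom(\mu,\lambda)$ has a matrix, defined by
\[
(\varphi f)(B)=\sum_E\varphi(B,E)f(E)
\]
for flags $B,E$ of types $\lambda,\mu$. It is unique by linear independence of
characters. It is $S_n$-equivariant, its entries lie in
$P[(x_a-x_b)^{-1}:a\neq b]$, and composition is matrix multiplication.

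Let $w$ be shortest in $wS_\mu$, and let $E$ be the flag with $wf=f(E)$. Then $E$
has $\ell(w)$ inversions, and induction on $\ell(w)$ gives, for $f\in P^\mu$,
\begin{equation}\label{Tw}
T_wf=\Big(\prod_{a<b,\ E(a)>E(b)}\zeta(b,a)\Big)f(E)
+(\text{terms from flags with fewer inversions}).
\end{equation}
So these $T_w$ act $P$-linearly independently on $P^\mu$. Hence the annihilator of
$P^\mu$ is $I_\mu:=\sum_{s_i\in S_\mu}A(T_i-q)$, and
\begin{equation}\label{homs}
\Hom(\mu,\lambda)=\{a\in A\mid I_\lambda a\subseteq I_\mu\}/I_\mu .
\end{equation}

There are three basic kinds of morphism. First, $P^\mu$ acts on $\mu$ by
multiplication. The \emph{split} $(a+b)\to(a,b)$ is the inclusion, with all
matrix entries $1$. The \emph{merge} $(a,b)\to(a+b)$ is the sum of the $T_w$ over
the shortest coset representatives. By \eqref{Tw} and equivariance, its entry at
$E$ is $\zeta(E_1,E_2)$. A split followed by the merge is multiplication by a
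$q$-binomial coefficient.

The $S_n$-orbit of a pair $(B,E)$ is determined by its \emph{shape}
$D=(|B_i\cap E_j|)_{i,j}$. Let $\ell(D)$ be the size of
\[
\Inv(B,E):=\{(a,b)\mid B(a)\leq B(b),\ E(a)>E(b)\}.
\]
We say that $\varphi$ has \emph{level} $\leq l$ if its matrix vanishes on all
shapes with $\ell(D)>l$. Its \emph{symbol} at level $l$ is then the function
$\varphi(B,E)/\prod_{(a,b)\in\Inv(B,E)}\zeta(b,a)$ on pairs with $\ell(D)=l$.
For any three flags,
\begin{equation}\label{sub}
\Inv(B,E)\subseteq\Inv(B,C)\sqcup\Inv(C,E).
\end{equation}
Hence levels are subadditive, and symbols multiply like matrices, except that
one keeps only those $C$ for which \eqref{sub} is an equality.

\begin{lemma}\label{span}
Let $(B,E)$ have shape $D$, and let $g\in P$ be symmetric in each piece
$B_i\cap E_j$. There is a morphism $\xi_D[g]$ of level $\leq\ell(D)$ whose symbol
is $g$ at $(B,E)$ and vanishes on other shapes. It is a composite of splits,
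merges and a multiplication, and it factors through the composition formed by the
entries of $D$. These morphisms span $\Hom(\mu,\lambda)$.
\end{lemma}

\begin{proof}
The composite $(a,b)\to(a+b)\to(b,a)$ has level $\leq ab$. Its symbol is $1$ on
the pairs for which the two blocks are exchanged, and there are no other pairs of
that level. Call it a swap. To define $\xi_D[g]$, split each $E_j$ into its
pieces in order of increasing $i$, multiply by $g$, reorder the pieces
lexicographically in $(i,j)$ using the fewest swaps, and merge them into the
$B_i$. The levels of the factors add up to $\ell(D)$. A chain of flags
contributing to the symbol only permutes the pieces, so it has shape $D$ and is
determined by its endpoints. This gives the stated symbol.

Write a nonzero morphism as $\varphi=\sum g_wT_w$ over shortest coset
representatives, with $g_w\in P$, and let $l$ be the greatest length that occurs.
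Each orbit contains a unique pair $(B,E)$ with $B$ weakly increasing and $E$
weakly decreasing on each $B_i$. For this pair, $\Inv(B,E)$ is the set of
ordinary inversions of $E$. By \eqref{Tw}, $\varphi$ has level $\leq l$, and its
symbol at such a pair is one of the $g_w$. This $g_w$ is symmetric in each piece,
by equivariance. Subtracting the corresponding $\xi_D[g_w]$ gives a morphism of
level $\leq l-1$. Its expansion involves only lengths $\leq l-1$, again by
\eqref{Tw}, because for increasing $B$ the set $\Inv(B,E)$ contains all the
inversions of $E$. Now use induction on $l$.
\end{proof}

Our first list of objects of $\cS_n$ consists of the partitions of $n$ in
decreasing lexicographic order. Let $J_\lambda$ be the ideal of $\cS_n$ generated
by the objects preceding $\lambda$, and let $Q_\lambda$ be the layer of
$\lambda$. The next argument is a form of J.~A.~Green's factorization into
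codeterminants \cite{G}.

\begin{lemma}\label{codet}
For a partition $\lambda$ and a composition $\mu$, the space $\Hom(\lambda,\mu)$
is spanned modulo $J_\lambda$ by the $\xi_D[g]$ for which $B\geq E$ pointwise. In
particular, $P^\lambda\to Q_\lambda$ is onto.
\end{lemma}

\begin{proof}
Let $(B,E)$ have shape $D$, and suppose that $C:=\min(B,E)$ differs from $E$. The
type of $C$, when sorted, strictly dominates $\lambda$. Let $D',D''$ be the
shapes of $(B,C)$ and $(C,E)$. Then
$\eta:=\xi_{D'}[g']\circ\xi_{D''}[g'']$ lies in $J_\lambda$. We claim that $\eta$
has level $\leq\ell(D)$ and the same symbol as $\xi_D[g'g'']$.

If $(a,b)\in\Inv(B,C)$, then $C(b)<B(b)$, so $E(b)=C(b)<E(a)$. If
$(a,b)\in\Inv(C,E)$, then $C(a)<E(a)$, so $B(a)=C(a)\leq B(b)$. Thus \eqref{sub}
is an equality, and $\ell(D)=\ell(D')+\ell(D'')$.

Conversely, take any $(\tilde B,\tilde C,\tilde E)$ with shapes $D',D''$ for
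which \eqref{sub} is an equality. The shapes force
$\tilde C\leq\min(\tilde B,\tilde E)$ and
$|\tilde B_i\cap\tilde C_i|+|\tilde E_i\cap\tilde C_i|\geq|\tilde C_i|$. If some
$a\in\tilde C_i$ lay in neither $\tilde B_i$ nor $\tilde E_i$, then some
$b\in\tilde C_i$ would lie in both. The pair $(a,b)$ would belong to
$\Inv(\tilde C,\tilde E)$ but not to $\Inv(\tilde B,\tilde E)$, which is
impossible. Hence $\tilde C=\min(\tilde B,\tilde E)$. The off-diagonal entries of
the shape of $(\tilde B,\tilde E)$ can now be read off from $D'$ and $D''$, so
this shape is $D$. The claim follows.

The products $g'g''$ span a ring that contains the symmetric (Laurent)
polynomials in each $B_i$ and in each off-diagonal piece. By division of monic
polynomials, it also contains those in the diagonal pieces. So every $\xi_D[g]$
is congruent modulo $J_\lambda$ to a morphism of lower level, and induction
proves the first assertion. If $\mu=\lambda$, then $B\geq E$ forces $B=E$.
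\end{proof}

Write $F_r$ and $F_r^\sigma$ for the polynomials attached to the $r$th block of
an object; they equal $1$ for an empty block.

\begin{lemma}\label{divide}
In $Q_\lambda[u]$, the polynomial $F_{r+1}$ divides $F_r^\sigma$ for every $r$.
\end{lemma}

\begin{proof}
We use an identity of the kind derived from Cauchy's determinant in \cite{KN}.
For disjoint sets $U,V$ of the same size $N$,
\begin{multline}\label{cauchy}
F_V\sum_{Z\subseteq V}(-1)^{|Z|}q^{\binom{N-|Z|}2}\zeta(U,Z)\zeta(Z,V\setminus Z)\\
=\sum_{W\subseteq U}(-1)^{|W|}q^{\binom{N-|W|}2}\zeta(W,V)\zeta(U\setminus W,W)
F_WF^\sigma_{U\setminus W}.
\end{multline}
To prove it, take the determinant, indexed by $a\in U$ and $b\in V$, with entries
\[
\frac{u-x_b}{\sigma(x_a)-x_b}-\frac{q(u-x_b)}{\sigma(x_a)-\sigma(x_b)}
=\frac{u-\sigma(x_a)}{\sigma(x_a)-x_b}-\frac{u-x_a}{x_a-x_b},
\]
and divide it by $\det\big(1/(\sigma(x_a)-x_b)\big)$. Expand the first expression
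by linearity in the columns, and the second by linearity in the rows. Evaluate
each term by Cauchy's formula. In both expansions a subset of size $i$ carries
the power $q^{-i(N-i)-\binom i2}$. Multiplying by $q^{\binom N2}$ gives the two
sides of \eqref{cauchy}.

By tensoring with identities, it is enough to treat $\lambda=(a,b)$ with
$a\geq b\geq1$. To \emph{move} elements from one block to the other means to
split them off and merge them into the other block. For $0\leq j\leq b$, define
morphisms by two such moves:
\[
\alpha_j:(a,b)\to(a+j,b-j)\to(b,a),\qquad
\beta_j:(a,b)\to(b-j,a+j)\to(b,a).
\]
In $\beta_j$ we also multiply by $F^\sigma$ of the block of size $b-j$, and by
$F$ of the $j$ elements in the second move.

For flags $B,E$ of types $(b,a),(a,b)$, put $U=B_1\cap E_1$, $V=B_2\cap E_2$,
$X=B_1\cap E_2$ and $Y=B_2\cap E_1$. Then $|U|=|V|=b-|X|$. The first block of the
intermediate flag is $E_1\cup X\cup Z$ for $\alpha_j$ and $U\setminus W$ for
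$\beta_j$, where $Z\subseteq V$ and $W\subseteq U$ have size $j-|X|$. With
$\Gamma:=\zeta(U,X)\zeta(Y,X)\zeta(Y,V)$, we find
\begin{align*}
\alpha_j(B,E)&=\Gamma\sum_Z\zeta(U,Z)\zeta(Z,V\setminus Z),\\
\beta_j(B,E)&=\Gamma F_X\sum_W\zeta(W,V)\zeta(U\setminus W,W)F_WF^\sigma_{U\setminus W}.
\end{align*}
Since $F_{E_2}=F_XF_V$, the identity \eqref{cauchy} says that
$\sum_j(-1)^jq^{\binom{b-j}2}(\alpha_j\circ F_2-\beta_j)=0$. The terms with $j>0$
lie in $J_\lambda$. Writing $\theta:=\alpha_0$, we get
\begin{equation}\label{theta}
\theta\circ F_2\equiv F_1^\sigma\circ\theta\pmod{J_\lambda}.
\end{equation}

Use an isomorphism $(a,b)\cong(b,a)$ to view all morphisms between these two
objects as elements of the commutative ring $Q_\lambda$. By Lemma~\ref{codet},
this isomorphism is congruent to $\xi_D[g]$ for the shape with
$B_1\subseteq E_1$. For that shape, $g$ is a sum of products of symmetric
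(Laurent) polynomials in $B_1$, $E_1$ and $E_2$. So $\xi_D[g]$ is a sum of terms
$g'\circ\theta\circ g''$, and $\theta$ is a unit of $Q_\lambda$. Let $\theta'$ be
$\theta$ with $F^\sigma$ of the moved elements inserted. Then
$\theta\circ F_1^\sigma=F_1^\sigma\circ\theta'$. By \eqref{theta}, the factor
$F_1^\sigma$ on the right hand side, which belongs to $(b,a)$, equals $F_2$ in
$Q_\lambda[u]$. Dividing by $\theta$ finishes the proof.
\end{proof}

Let $O_\lambda$ be the quotient of $P^\lambda$ by the relations
$F_{r+1}\mid F_r^\sigma$. It is the Laurent algebra on the $\lambda_1$
non-leading coefficients of the monic polynomials $F_r^\sigma/F_{r+1}$, where the
constant terms are inverted in the multiplicative case.

\begin{lemma}\label{hw}
The layer $Q_\lambda$ is isomorphic to $O_\lambda$, and it is split.
\end{lemma}

\begin{proof}
We have a surjection $O_\lambda\to Q_\lambda$ from a domain of dimension
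$\lambda_1$. It is injective provided that $Q_\lambda$ contains $\lambda_1$
algebraically independent elements.

Let $m_\mu:=\sum_{w\in S_\mu}T_w$. If $a$ represents a morphism $\mu\to\kappa$ in
\eqref{homs}, then $am_\mu$ depends only on the morphism. It is killed by
$I_\kappa$, so lies in $m_\kappa A$, as $A$ is free over $H_\kappa$. Hence every
$A$-module $N$ gives a functor $\mu\mapsto m_\mu N$ on $\cS_n$.

Let $\lambda'$ be the conjugate partition and $L=\kk(y_1,\dots,y_{\lambda_1})$.
By \eqref{hrel}, the parabolic subalgebra $A_{\lambda'}$ acts on $L$ with each
$T_i$ acting as $-1$ and the variables of block $j$ acting as
$y_j,\sigma(y_j),\sigma^2(y_j),\dots$. Take $N=A\otimes_{A_{\lambda'}}L$. Then
$m_\mu N$ is spanned over $L$ by the $m_\mu T_w\otimes1$ with $w$ shortest in
$S_\mu wS_{\lambda'}$. Such a vector is nonzero exactly when
$S_\mu\cap wS_{\lambda'}w^{-1}$ is trivial; cf.\ \cite[\S4]{DJ}. By the
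Gale--Ryser theorem, $m_\mu N=0$ for the partitions $\mu$ preceding $\lambda$,
while $m_\lambda N\neq0$. So $Q_\lambda$ acts on $m_\lambda N$. The central
subalgebra $P^{S_n}$ acts through a subring of $L$ over which the $y_j$ are
integral. This supplies the required elements.

To split $P^\lambda\to O_\lambda$, lift the inverted generators to the units
$F_r^\sigma(0)/F_{r+1}(0)$, and lift the other generators arbitrarily.
\end{proof}

For our second list, suppose that $\sigma\neq\mathrm{id}$ and $e<\infty$. Then
$\sigma$ has order $e$. Put $\wt(\mu):=\sum_i\lfloor\mu_i/e\rfloor$. For a
partition $\nu$ with $e|\nu|\leq n$, let
\[
\hat\nu:=(e\nu_1,e\nu_2,\dots,1^m),\qquad m:=n-e|\nu|.
\]
For $0\leq r<e$, splitting $(eb+r)$ into $(eb,1^r)$ and merging again is
multiplication by $\prod_{i=1}^r(1+q+\dots+q^{i-1})\neq0$. So each $\mu$ is a
retract of some $\hat\nu$ with $|\nu|=\wt(\mu)$. List the $\hat\nu$ by increasing
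$|\nu|$, and for fixed $|\nu|$ in decreasing lexicographic order. This list
begins with $(1^n)$.

\begin{lemma}\label{frob}
The layer of $\hat\nu$ in this list is isomorphic to $O_\nu^\cl\otimes A_m$, and
it is split.
\end{lemma}

\begin{proof}
Let $d=|\nu|$, and call the layer $Q$. Put $\omega(u)=u^e-u$ in the additive case
and $\omega(u)=u^e$ in the multiplicative case. The $\sigma$-invariant
polynomials are the polynomials in $\omega$, and
$\prod_{i=0}^{e-1}(u-\sigma^i(y))=\omega(u)-\omega(y)$.

We first construct a surjection $O_\nu^\cl\otimes A_m\to Q$. Let
$|\kappa|=|\kappa'|=d$, and consider $\xi_D[g]:\hat\kappa\to\hat\kappa'$. By
Lemma~\ref{span}, it factors through an object of weight less than $d$, unless
$e$ divides every entry in the rows of $D$ belonging to $e\kappa'$. In that case
these rows vanish in the last $m$ columns, and $D$ is block diagonal. Therefore
\begin{equation}\label{block}
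\Hom(\hat\kappa,\hat\kappa')\equiv\Hom(e\kappa,e\kappa')\otimes A_m
\end{equation}
modulo morphisms factoring through weight less than $d$. A partition of $ed$ that
precedes $e\nu$ either has weight less than $d$ or equals $e\kappa$ for some
$\kappa$ preceding $\nu$. So $Q$ is a quotient of $Q_{e\nu}\otimes A_m$, hence of
$P^{e\nu}\otimes A_m$, and $F_{r+1}\mid F_r^\sigma$ holds in $Q$.

Let $I$ be the $r$th block of $e\nu$. Splitting one element off $I$, multiplying
by $g\in\kk[x]$ on that element, and merging again factors through weight $d-1$.
So $\sum_{a\in I}g(x_a)\zeta(a,I\setminus a)$ vanishes in $Q$. As $q^{|I|}=1$,
partial fractions give
\[
\frac{F_r(\sigma(u))}{F_r(u)}
=1+\sum_{a\in I}\frac{(\sigma(x_a)-x_a)\,\zeta(a,I\setminus a)}{u-x_a}.
\]
Expanding in $u^{-1}$ shows that $F_r$ is $\sigma$-invariant over $Q$. Thus
$F_r^\sigma=F_r=G_r(\omega(u))$ with $G_r$ monic of degree $\nu_r$, and
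$G_{r+1}\mid G_r$. These are the relations defining $O_\nu^\cl$. So
$P^{e\nu}\otimes A_m\to Q$ factors through a surjection
$O_\nu^\cl\otimes A_m\to Q$.

To see that it is injective, we use an affine form of Lusztig's quantum Frobenius
map. Let $L=\kk(c_1,\dots,c_{d+m})$. Specialize $x_1,\dots,x_n$ to the $n$
distinct elements
\[
\sigma^i(c_j)\quad(0\leq i<e,\ 1\leq j\leq d),\qquad c_{d+1},\dots,c_{d+m}.
\]
Call a flag \emph{unbroken} if it is constant on each of the first $d$
$\sigma$-orbits. If $B$ is unbroken and $E$ is not, then $\varphi(B,E)$
specializes to zero. This is clear for multiplications and splits. For a merge,
some orbit meets both of the merged blocks and lies in their union. It then
contains an element of the first block whose image under $\sigma$ is in the
second, so the factor $\zeta$ vanishes. The general case follows by
Lemma~\ref{span}. Hence the specialized submatrices on unbroken flags define a
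functor $\Phi$ from $\cS_n$ to $L$-vector spaces. It kills all objects of weight
less than $d$.

Suppose for the moment that $m=0$. Unbroken flags of type $e\kappa$ are the same
as flags of type $\kappa$ on $\{1,\dots,d\}$. For two distinct orbits $I,J$, the
product $\zeta(I,J)=\prod_{a\in I}F_J(\sigma(x_a))/F_J(x_a)$ specializes to $1$.
So on objects of weight $d$, the functor $\Phi$ takes splits and merges to the
matrices of the splits and merges of $\cS_d^\cl$, in the variables
$y_j=\omega(c_j)$. It takes $F_r(u)$ to $F_r^\cl(\omega(u))$. By
Lemma~\ref{span}, $\Phi$ therefore defines a functor $\Fr$ from the objects of
weight $d$ in $\cS_{ed}$ to $\cS_d^\cl$, with $e\kappa\mapsto\kappa$.

Now let $m$ be arbitrary. In an unbroken flag of type $\hat\kappa$ with
$|\kappa|=d$, the orbits fill the blocks of $e\kappa$. So for $a\in A_m$, the
matrix $\Phi(\varphi\otimes a)$ is the Kronecker product of the matrices of
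$\Fr(\varphi)$ and of $a$, the latter in the variables $c_{d+1},\dots,c_{d+m}$.
These variables and the $y_j$ are algebraically independent, so
$\cS_d^\cl\otimes A_m$ is represented faithfully by such matrices. By
\eqref{block}, $\Phi$ induces a functor from the objects $\hat\kappa$ of weight
$d$ to $\cS_d^\cl\otimes A_m$. It therefore induces a homomorphism
$Q\to Q_\nu^\cl\otimes A_m$. The target is $O_\nu^\cl\otimes A_m$ by
Lemma~\ref{hw}, and the composite with our surjection is the identity on
generators. So the surjection is an isomorphism.

Finally, $P^{e\nu}\to O_\nu^\cl$ has a section as in Lemma~\ref{hw}, with the
inverted generators lifted to $F_r(0)/F_{r+1}(0)$. Tensoring it with $A_m$ splits
the layer.
\end{proof}

We turn to the layers of the Heisenberg category, as in \cite[\S5]{K} and
\cite{BSW1}. Here the ground ring may be any commutative ring. We use the basis
theorems \cite[Theorem 1.6]{B} and \cite[Theorem 10.1]{BSW2}. They state that
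$\Lambda:=\End_\cH(\unit)$ is a polynomial algebra in countably many variables,
and that the morphisms between two words in $\up,\down$ form a free right
$\Lambda$-module. A basis is obtained by choosing a reduced diagram for each
oriented matching, and placing an arbitrary power of the dot at a chosen point of
each string; negative powers occur in the quantum case. The choice of points is
immaterial, since moving a dot changes a diagram only by terms with fewer
crossings.

\begin{lemma}\label{heis}
List the objects $\down^m\up^n$ of $\cH$ by increasing $m+n$. Every word is a
retract of a finite sum of them. The natural homomorphism
$AH_m^\op\otimes AH_n\otimes\Lambda\to\End(\down^m\up^n)$ induces an isomorphism
onto the layer, which is therefore split.
\end{lemma}

\begin{proof}
By the inversion relation, $\up\down$ is a retract of
$\down\up\oplus\unit^{\oplus|k|}$. So a word of length $N$ is a retract of a sum
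of listed objects of length at most $N$. There are no nonzero morphisms between
distinct listed objects of equal length. Hence the layer of $X=\down^m\up^n$ is
the quotient of $\End(X)$ by the morphisms factoring through shorter words.

Choose all the bases to consist of composites $a\circ w\circ b$, as follows. The
diagram $w$ is a dotted permutation diagram. The diagram $b$ has dotted caps and
no cups, and its propagating strings are undotted and do not cross each other.
The diagram $a$ is of the same kind, with cups. Let $J\subseteq\End(X)$ be the
$\Lambda$-span of the basis elements with $b\neq1$. These factor through shorter
words.

Conversely, an endomorphism factoring through a shorter word $Z$ lies in $J$, by
induction on the length of $Z$. Indeed, expanding the map $X\to Z$ reduces us to
a composite $f\circ b$, where $b:X\to Y$ is as above and $Y$ is no longer than
$Z$. Expand $f$ into terms $a\circ w\circ b'$. Those with $b'=1$ contribute
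elements of $J$, and the others factor through words shorter than $Y$.

The basis elements with $b=1$ may be taken to be the images of the standard basis
of $AH_m^\op\otimes AH_n$. The lemma follows.
\end{proof}

The last lemma is well known; the ground ring is again a field.

\begin{lemma}\label{char}
The map $\ch$ induces an isomorphism $\bigoplus_nK_0(H_n)\to\Sym^{(e)}$.
\end{lemma}

\begin{proof}
By \cite{DJ}, the algebra $H_n$ is split, its simple modules are indexed by the
$e$-regular partitions, and the ring homomorphism
$\dec:\Sym\to\bigoplus_nG_0(H_n)$, $s_\lambda\mapsto[S(\lambda)]$, is onto. Here
$G_0$ is the Grothendieck group of finite-dimensional modules. As $\ch$ is the
transpose of $\dec$, it is injective with image $(\ker\dec)^\perp$. This settles
the case $e=\infty$.

Suppose that $e\mid n$, and recall that $p_n=\sum_i(-1)^is_{(n-i,1^i)}$. Moving
the entry $n$ between the arm and the leg is a sign-reversing involution on
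standard hook tableaux that preserves residue sequences. Classes in $G_0(H_n)$
are determined by their formal characters (\cite[Theorem 5.3.1]{Kl}, \cite{V}),
so $\dec(p_n)=0$. By Glaisher's theorem, there are as many $e$-regular partitions
of a given size as partitions with no part divisible by $e$. So these $p_n$
generate the ideal $\Q\otimes\ker\dec$, whose orthogonal complement is
$\Q[p_r:e\nmid r]$.
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{hecke}]
For either of our two lists, the layers of $\cS_n\otimes R$ are those of $\cS_n$
tensored with $R$. Put $G:=K_0(\Kar(\cS_n\otimes R))$. By Lemmas~\ref{split} and
\ref{hw}, $G\cong\bigoplus_\lambda K_0(O_\lambda\otimes R)$. Since $R$ is steady,
$G$ is generated by the classes of objects
$(\lambda^{\oplus r},1\otimes\varepsilon)$ with $\varepsilon$ an idempotent
matrix over $R$.

The object $(1^n)$ gives a map $K_0(A\otimes R)\to G$, and this map is injective.
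For $e<\infty$, this follows from Lemmas~\ref{split} and \ref{frob}, since
$A\otimes R$ is the first layer. For $e=\infty$, every object is a retract of
$(1^n)$.

Let $\pi:A\to H_n\subseteq A$ be the evaluation homomorphism. It is the identity
on $H_n$, and sends $x_n$ to $0$ in the additive case and to $1$ in the
multiplicative case. It maps each $I_\mu$ into itself. By \eqref{homs}, it
induces an endofunctor of $\cS_n\otimes R$ that is the identity on objects. This
functor fixes the above generators of $G$. So it acts as the identity on $G$,
hence on the subgroup $K_0(A\otimes R)$. Thus $\pi$ and the inclusion induce
inverse isomorphisms between $K_0(A\otimes R)$ and $K_0(H_n\otimes R)$.

Modulo a nilpotent ideal, $H_n$ is a product of matrix algebras over $\kk$. So
$K_0(H_n\otimes R)=K_0(H_n)\otimes_\Z K_0(R)$. Applying the result to the steady
algebras $O\otimes R$ shows that $A\otimes R$ is steady.
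\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Over any commutative ground ring, Lemmas~\ref{split} and \ref{heis} give
\begin{equation}\label{sum}
K_0(\Kar(\cH))\cong\bigoplus_{m,n\geq0}K_0(AH_m^\op\otimes AH_n\otimes\Lambda).
\end{equation}
Apply $\pi$ to both Hecke algebras and send the polynomial generators of
$\Lambda$ to zero. This gives a split surjection of Abelian groups, compatible
with base change,
\[
\rho:K_0(\Kar(\cH))\to\bigoplus_{m,n\geq0}K_0(H_m^\op\otimes H_n).
\]
The algebra $AH_m$ has an anti-automorphism fixing its generators. So over a
field, two applications of Theorem~\ref{hecke} show that $\rho$ is bijective.
Hence the products $[X_\varepsilon^-][X_{\varepsilon'}^+]$ form a $\Z$-basis of
$K_0(\Kar(\cH))$, where $\varepsilon,\varepsilon'$ run over the primitive
idempotents of all the $H_n$ up to conjugacy. In particular, the ring does not
change when we extend the field or specialize to $\Heis_k(\delta)$. We need not
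consider the latter any further in determining the product.

Suppose first that $\operatorname{char}\kk=0$ and $e=\infty$. Write
$S_\lambda^\pm$ for $X_\varepsilon^\pm$ when $\ch(\varepsilon)=s_\lambda$. We
must show that $[S_\mu^-][S_\lambda^+]\mapsto s_\mu^-s_\lambda^+$ is
multiplicative. In the degenerate case this is \cite[Theorem 1.1]{BSW1}. In the
quantum case we distinguish according to the sign of $k$.

If $k=0$, consider the composite $\up^n\down^m\to\down^m\up^n$ of $mn$ invertible
rightward crossings. It is a mate of a crossing of two cables of upward strings,
so it intertwines the actions of $H_n\otimes H_m^\op$. Thus $[S_\lambda^+]$ and
$[S_\mu^-]$ commute. Each of the two families multiplies by the
Littlewood--Richardson rule, as required.

Let $k=-\ell<0$. After extending $\kk$, choose a monic polynomial $f$ of degree
$\ell$ with constant term $\mathsf t^2$, whose roots lie in $\kk$ and in distinct
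cosets of $q^\Z$. By \cite[\S6]{BSW2}, $\cH$ acts on the modules over the
cyclotomic Hecke algebras $H_n^f$, with $\up$ and $\down$ acting by induction and
restriction. These algebras are split semisimple \cite{A}. The sum of their
Grothendieck groups is $\Sym^{\otimes\ell}$, the simple modules corresponding to
tensor products of Schur functions. The object $S_\lambda^+$ takes $N$ to the
module induced from $N\boxtimes S(\lambda)$. By Tits' deformation theorem, the
multiplicities agree with those for the groups $(\Z/\ell)\wr S_n$. So
$[S_\lambda^+]$ acts as multiplication by the image of $s_\lambda$ under the
iterated coproduct. The class of the dual object $S_\lambda^-$ acts by the
adjoint operator. These are the operators by which $s_\lambda^\pm$ act in the
$\ell$-fold tensor power of the Fock space, where $[p_r^+,p_r^-]=-\ell r$. That
representation of $\rH_k$ is faithful, since $U(\mathfrak h)/(c-k)$ is simple.
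So our bijection of bases is multiplicative.

If $k>0$, use the isomorphism
$\Heis_k(z,\mathsf t)\cong\Heis_{-k}(z,\mathsf t^{-1})^\op$ of \cite[\S3]{BSW2}.
It exchanges $\up$ with $\down$, and $S_\lambda^\pm$ with $S_{\lambda'}^\mp$. It
therefore matches the ring isomorphism $\rH_k\cong\rH_{-k}$ given by
$s_\lambda^\pm\mapsto s_{\lambda'}^\mp$.

Now let $\kk$ and $e$ be arbitrary. Let $C$ be $\kk$ in characteristic zero and a
Cohen ring of $\kk$ otherwise. Put $\cO=C[[y]]$, with fraction field $L$. In the
quantum case, lift $v$ and $\mathsf t$ to $C$ and add $y$ to the lift of $v$.
Then $\cH$ is defined over $\cO$, and the case already treated applies over $L$.
Consider the ring homomorphisms
\[
K_0(\Kar(\cH_\kk))\longleftarrow K_0(\Kar(\cH_\cO))\longrightarrow K_0(\Kar(\cH_L))=\rH_k .
\]
Idempotents of $H_m^\op\otimes H_n$ lift to $\cO$, so the targets of $\rho_\cO$
and $\rho_\kk$ are isomorphic. Specht modules are defined and free over $\cO$,
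so base change from this group to the target of $\rho_L$ is $\ch\otimes\ch$. It
is injective by Lemma~\ref{char}. As $\rho_\kk$ and $\rho_L$ are bijective, both
displayed maps have kernel $\ker\rho_\cO$, and the left one is onto. They induce
an injective ring homomorphism $K_0(\Kar(\cH_\kk))\to\rH_k$ with
$[X_\varepsilon^\pm]\mapsto\ch(\varepsilon)^\pm$. Its image is $\rH_k^{(e)}$ by
Lemma~\ref{char}.

Finally, let $X\neq0$. In the notation of the proof of Lemma~\ref{split}, take
$j$ minimal with $X\in\cA_j$. Then $X$ gives a nonzero projective module over the
$j$th layer. This layer is free of finite rank over a central subring that is a
domain. The module has positive rank over that subring, so $[X]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rings}]
For (i), the algebra $\Lambda\otimes R$ is steady, and its $K_0$ is $K_0(R)$. By
\eqref{sum} and Theorem~\ref{hecke}, the natural ring homomorphism
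$K_0(R)\otimes_\Z K_0(\Kar(\cH))\to K_0(\Kar(R\otimes\cH))$ is bijective.

For (ii), the ring $\Z[S_2\times S_2][y]$ is a retract of
$AH_2^\op\otimes AH_2\otimes\Lambda$. By \eqref{sum}, the group
\[
NK_0(\Z[S_2\times S_2])=\ker\big(K_0(\Z[S_2\times S_2][y])\to K_0(\Z[S_2\times S_2])\big)
\]
is a direct summand of $K_0(\Kar(\Heis_k))$. It is an infinite-dimensional vector
space over $\mathbb F_2$; see \cite{W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pres}]
Omit the second relation in \eqref{adj}, and put
$\epsilon:=1_\down-(\down d)\circ(c\down)$. The first relation gives
$(\epsilon\up)\circ c=0$ and $d\circ(\up\epsilon)=0$. Hence
$(\epsilon\up)\circ t=0=t\circ(\up\epsilon)$. Suppose that $M$ is invertible. If
$k>0$, then $t$ is a split epimorphism, so $\epsilon\up=0$ and
$\epsilon\up\down=0$. Since $\unit$ is a retract of $\up\down$, we get
$\epsilon=0$. If $k<0$, then $t$ is a split monomorphism, so
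$\down\up\epsilon=0$. Now $\unit$ is a retract of $\down\up$, and again
$\epsilon=0$.

For the second presentation, the proof of \cite[Theorem 1.2]{B} writes down a
candidate inverse $M'$ of $M$. Take $k>0$, so that the last entry of $M'$ is
$-c'$. That proof shows that $M'\circ M=1$, and that the two diagonal blocks of
$M\circ M'\in\End(\down\up\oplus\unit^{\oplus k})$ are identities. These steps use
only the relations for double crossings and bubbles. Thus
$M\circ M'=\left[\begin{smallmatrix}1&a\\b&1\end{smallmatrix}\right]$ is
idempotent, which forces $a=2a$ and $b=2b$. So $a=b=0$. Hence $M$ is invertible,
and $\epsilon=0$ by the previous paragraph. Moreover $t\circ c'=0$, so the first
relation in \eqref{adj} shows that the curl vanishes:
\[
(\up d)\circ(s\down)\circ(\up c')=(d\up)\circ\big(\up(t\circ c')\big)=0 .
\]
For $k<0$, the same argument applied to $M'\circ M$ shows that $M$ is invertible
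and that $d'\circ t=0$. The curl is then
$(d'\up)\circ(\down s)\circ(c\up)=\big((d'\circ t)\up\big)\circ(\up c)=0$.
\end{proof}

\end{document}
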